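\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\E}{\operatorname{\mathbf E}}
\newcommand{\one}{\mathbf 1}
\newcommand{\Rev}{\mathrm{Rev}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Exc}{\mathrm{Exc}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}

\title{The Value of Forecasts in Repeated Combinatorial Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seller auctions $m$ items to $n$ buyers in each of many periods, subject to incentive compatibility and ex-post individual rationality. She knows the distributions of the current valuations but has no forecast of future ones. With one item per period, such a \emph{non-clairvoyant} seller is known to earn a constant fraction of the revenue of a seller who knows all distributions in advance. We show that this fails when buyers want bundles, and we determine the loss. Let the valuations have complementarity degree at most $d$, where $d=m$ is no restriction, and let $K=\min\{n,\sqrt m,d\}$. Under Bayesian incentive compatibility the optimal approximation ratio lies between $\ln K-O(\ln\ln K)$ and $\ln K+O(1)$. Under ex-post incentive compatibility the same lower bound holds, and the ratio is at most $\ln\min\{n,m\}+O(1)$. Our mechanism randomizes between the optimal static auction and posted prices with entry fees. The lower bound needs only two periods and single-minded buyers.
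\end{abstract}

\section{Introduction}

What does a seller lose by not knowing who will want her goods next month? Think of a rail operator who auctions the segments of her network once a month. A freight company values a route and has no use for part of one. The operator has good statistics on this month's demand, but she cannot tell which companies will return. If each auction is run in isolation, this ignorance costs her nothing. Linking the auctions, however, can raise far more revenue, even if no buyer may end up with negative utility. The standard illustration is due to Papadimitriou et al.~\cite{PPPR}.

\begin{example}\label{ex:link}
A buyer's value for today's item is an integer $z\in\{1,\dots,H\}$ with $\Pr[z\ge j]=1/j$. No static auction earns more than $1$ from this item. Suppose that his value for next month's item has mean $\bar z\ge H$. The seller asks for a report $z'$, hands over today's item at price $z'$, and promises next month's item for free with probability $z'/\bar z$. Every report gives the buyer expected utility $z$, and a truthful buyer never loses money. The seller earns $\E[z]\ge\ln H$.
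\end{example}

This mechanism uses next month's distribution today. Mirrokni, Paes Leme, Tang and Zuo~\cite{MLTZ20} introduced \emph{non-clairvoyant} mechanisms, which may use only the present and past distributions. They showed that with one item per period a non-clairvoyant mechanism can earn $1/5$ of the optimal revenue, whatever the number of buyers and periods. Their mechanism sometimes runs a second-price auction, records the winner's utility in an account, and collects from the account later. It does not matter much who wins: if a buyer who later proves profitable loses today, then today's price was at least his value.

With bundles this reasoning breaks down. Let the items be the cells of a grid, let one group of buyers want a row each, and let another group want a column each. Only one group can be served. When the groups are large, the values of the losers need not show up in anyone's price, and the seller has to guess which group will return. To our knowledge it has been open whether a constant ratio is still possible when many buyers compete for bundles and, if it is not, what the right ratio is.

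\paragraph{Results.}
We answer both questions. There are $n$ buyers, $m$ items per period, and any number of periods. Valuations are independent across buyers and periods, and a buyer's values for different bundles may be arbitrarily correlated. We measure complementarity by the level $d$ in the MPH hierarchy~\cite{FFIILS}. Every monotone valuation has level at most $m$, and a buyer who wants one bundle of $d$ items has level $d$. Let $\rho_{\rm B}$ be the best ratio between clairvoyant and non-clairvoyant revenue that can be guaranteed under Bayesian incentive compatibility. We prove that
\[
\ln K-O(\ln\ln K)\ \le\ \rho_{\rm B}\ \le\ \ln K+69,
\qquad K=\min\{n,\sqrt m,d\}.
\]
See Theorem~\ref{thm:bayes} for the mechanism and Theorem~\ref{thm:lower} for the lower bound. Thus forecasts are worth an unbounded factor, and we identify this factor together with its leading constant in all three parameters.

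The model of~\cite{MLTZ20} asks for truthfulness whatever the other buyers currently report. Let $\rho_{\rm E}$ be the best ratio under this ex-post notion. The lower bound is unchanged, and Theorem~\ref{thm:expost} gives $\rho_{\rm E}\le\ln\min\{n,m\}+70$. For unrestricted valuations $\rho_{\rm E}$ is therefore $\Theta(\log\min\{n,m\})$, and it is $(1+o(1))\ln n$ when $m\ge n^2$. We do not determine how $\rho_{\rm E}$ depends on $d$, or the constant in front of $\ln m$, which lies between $1/2$ and $1$. Our results concern information rather than computation, and we make no claim about running time.

\paragraph{Our Approach.}
We first bound the clairvoyant revenue. For each buyer we may choose one period, by a stopping rule that looks at his own valuations. In that period he contributes no more than his payment in a static auction, and in every other period he contributes no more than the value he receives (Lemma~\ref{lem:stop}).

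We then split this value into two parts. In each period we set prices so high that items rarely sell. A buyer's \emph{gain} is his utility at these prices when everything is in stock. Because sales are rare, one posted-price mechanism gives every buyer a constant fraction of his gain, and the seller need not guess whom to favor. We record these utilities in accounts and collect them through entry fees. With the right stopping rule, the fees cover a constant fraction of all gains outside the chosen period (Lemma~\ref{lem:fees}).

The second part is the \emph{excess} of value over gain. We show that the total excess in a period is at most $\ln K+O(1)$ times the optimal static revenue (Lemma~\ref{lem:excess}). The natural proof lowers the prices by a random factor between $1$ and $O(K)$. The difficulty is that buyers with large gains then take items away from the buyers who carry the excess. We get around it by solving a separate transportation problem for each buyer and comparing the dual solutions at the two ends of the price range.

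\paragraph{Related Work.}
The closest work is~\cite{MLTZ20}. Besides the ratio $5$, it gives the ratio $3$ for a single buyer and shows that no non-clairvoyant mechanism has ratio below $2$. An earlier paper of the same authors~\cite{MLTZ16} gives a constant approximation for one additive buyer and several items per period. The accounts that we use come from these two papers. Later work treats estimation errors in contextual auctions~\cite{DLM} and budgets~\cite{DMZ}. We know of no earlier non-clairvoyant guarantee for many buyers with combinatorial valuations, and of no earlier unbounded lower bound in this model.

Our bound on the clairvoyant revenue uses the adjusted payments of Ashlagi, Daskalakis and Haghpanah~\cite{ADH}, which turn a dynamic incentive constraint into a static one; the same observation appears in~\cite{MLTZ16}. For one item per period, Liu and Psomas~\cite{LP} bound the revenue by the static revenue of one fixed period plus the welfare of all the others. Lemma~\ref{lem:stop} lets that period depend on the buyer and on his valuations.

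The static tools also have precedents. Matching types to surrogates is due to Bei and Huang~\cite{BH} and to Hartline, Kleinberg and Malekian~\cite{HKM}. Losing a logarithm by randomizing the scale of prices is a familiar device~\cite{BBM,BH}. Our posted prices follow the literature on prophet inequalities~\cite{CHMS,FGL,DFKL}, including the use of fixed points in~\cite{CCFPW}. The proof of Lemma~\ref{lem:expost} adapts the auction of Micali and Valiant~\cite{MV}. Mutually exclusive groups~\cite{BIK} and finite planes~\cite{CCFPW} are known sources of hard instances for online allocation.

\section{Preliminaries}

In each period $t=1,\dots,T$ the seller has a fresh set $M$ of $m$ items. An allocation is a tuple $(S_1,\dots,S_n)$ of disjoint subsets of $M$. A valuation is a monotone function $v:2^M\to\mathbb R_{\ge0}$ with $v(\emptyset)=0$. We extend every function of bundles to lotteries by taking expectations. A valuation is \emph{MPH-$d$} if
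\[
v(S)=\max_{\omega\in\Omega}\ \sum_{D\subseteq S,\ 1\le|D|\le d}\omega(D)
\]
for a finite family $\Omega$ of nonnegative weight functions. At the start of period $t$, buyer $i$ learns his valuation $v_{i,t}$. It is drawn from a finitely supported distribution $F_{i,t}$ over MPH-$d$ valuations, independently over $i$ and $t$. We write $v_t$ and $F_t$ for the profiles in period $t$, and we put
\[
K=\min\{n,\sqrt m,d\},\qquad N=\min\{n,m\}.
\]

Buyers report valuations from their supports. A mechanism maps the reports $v_{\le t}$ to a lottery $x_t$ over allocations and to expected payments $p_{i,t}\in\mathbb R$. Under truthful reporting, buyer $i$ receives value $w_{i,t}=v_{i,t}(x_{i,t})$ in period $t$ and total utility $V_i=\sum_t(w_{i,t}-p_{i,t})$. The mechanism is \emph{ex-post individually rational} (IR) if $V_i\ge0$ for all realizations of the valuations.\footnote{This can be made to hold for every outcome of the lotteries too. Add to each payment the reported value of the realized bundle minus the reported value of the lottery. This term has mean zero for every report.}

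We treat two notions of incentive compatibility (IC) together. Given $i$ and $t$, let $J=v_{<t}$ for \emph{Bayesian} IC, and let $J=(v_{<t},v_{-i,t})$ for \emph{ex-post} IC. The requirement is that for all $i$, $t$, $J$ and $v$, the expression
\begin{equation}\label{eq:ic}
\E\Big[v(x_{i,t})-p_{i,t}+\sum_{s>t}(w_{i,s}-p_{i,s})\ \Big|\ J,\ v_{i,t}=v'\Big]
\end{equation}
is maximized at $v'=v$. Here $v$ is the true valuation and $v'$ is the report. By backward induction this also rules out deviations in several periods. Ex-post IC implies Bayesian IC.

Fix one of the two notions. Let $\OPT$ be the largest expected revenue of an IC and IR mechanism, and let $\Rev(F)$ be the same quantity for a single period with distributions $F$. A \emph{non-clairvoyant} mechanism computes $(x_t,p_t)$ from $F_{\le t}$ and $v_{\le t}$, and is IC and IR for every sequence of distributions. It may know $n$, $m$, $d$ and $T$, although ours will not use $T$. Its ratio is the supremum, over all $T$ and all distributions, of $\OPT$ divided by its revenue. We write $\rho_{\rm B}$ and $\rho_{\rm E}$ for the infimum of this ratio under Bayesian and ex-post IC respectively.

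\subsection{Facts about a Single Period}

Under Bayesian IC, $\Rev(F)$ also bounds the revenue of static mechanisms that are only interim IR. Indeed, we can charge each buyer his reported value for the allocation minus the interim utility of his report. This preserves interim payments and makes the mechanism ex-post IR.

Let $\mathrm{ER}(H)$ be the distribution of $z$ in Example~\ref{ex:link}. Its mean is $\sum_{j\le H}1/j$ and its second moment is at most $2H$. The next fact is a special case of Myerson's analysis~\cite{Mye}.

\begin{lemma}\label{lem:er}
Suppose that a buyer has value $\varepsilon z$ for winning, where $z\sim\mathrm{ER}(H)$, and that in an IC and IR static mechanism type $j$ wins with probability $y(j)$. Then his expected payment is at most $\varepsilon\, y(H)$.
\end{lemma}
\begin{proof}
The utility of type $j+1$ exceeds that of type $j$ by at least $\varepsilon y(j)$. So the expected utility is at least $\varepsilon\sum_{j<H}y(j)/(j+1)$. The expected value received equals this sum plus $\varepsilon y(H)$.
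\end{proof}

Let $\cS$ be a family of bundles that contains $\emptyset$, and let $r_j\ge0$ be item prices, with $r(S)=\sum_{j\in S}r_j$. In the \emph{sequential sale} of $\cS$, the buyers arrive in a fixed order. Each buys a bundle in $\cS$ that maximizes $v(S)-r(S)$ among those still available. This mechanism is ex-post IC and IR under any tie-breaking rule.

\begin{lemma}\label{lem:sale}
For all $F$, $\cS$ and $\eta\in(0,1)$, there are prices and a randomized tie-breaking rule such that each item is sold with probability at most $\eta$, and $r(M)\le\Rev(F)/\eta$.
\end{lemma}
\begin{proof}
Let $Q$ exceed all values. A behavior $\gamma$ specifies, for each buyer, valuation and set of remaining items, a distribution over the available bundles of $\cS$. The probability $s_j(\gamma)$ that item $j$ is sold is continuous in $\gamma$. Map $(r,\gamma)$ to the set of pairs $(r',\gamma')$ such that $\gamma'$ picks only optimal bundles at prices $r$, and $r'$ maximizes $\sum_j r'_j(s_j(\gamma)-\eta)$ over $[0,Q]^m$. This correspondence has nonempty convex values and a closed graph, so by Kakutani's theorem it has a fixed point $(r,\gamma)$.

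If $s_j>\eta$, then $r_j=Q$ and nobody buys $j$, a contradiction. If $s_j<\eta$, then $r_j=0$. The sale therefore earns exactly $\eta\,r(M)$, and this is at most $\Rev(F)$.
\end{proof}

\section{Non-Clairvoyant Dynamic Mechanisms}

We begin with an upper bound on the revenue of an arbitrary IC and IR mechanism. Fix $i$, $t$ and a value of $J$. Let $X(v)$ be the lottery that buyer $i$ receives in period $t$ given $J$ and $v_{i,t}=v$, and let $U(v)=\E[V_i\mid J,\ v_{i,t}=v]\ge0$. Adding the utility from earlier periods to~\eqref{eq:ic}, the IC constraint becomes
\begin{equation}\label{eq:icU}
U(v)\ \ge\ U(v')-v'(X(v'))+v(X(v'))\qquad\text{for all }v,v'.
\end{equation}
As in~\cite{ADH}, we fold the utility from other periods into the payment. We also add a constant that makes the result nonnegative:
\[
\hat p_{i,t}(v)=v(X(v))-U(v)+\delta,\qquad
\delta=\max\Big\{0,\ \max_{v'}\big[U(v')-v'(X(v'))\big]\Big\}.
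\]
Then $\hat p_{i,t}\ge0$. By~\eqref{eq:icU}, the menu $(X,\hat p_{i,t})$ is IC as a static mechanism. It gives type $v$ the utility $U(v)-\delta$, which is at most $U(v)$. This utility is nonnegative, because $U(v)\ge0$ and because~\eqref{eq:icU} gives $U(v)\ge U(v')-v'(X(v'))$ for every $v'$. Hence for each history $v_{<t}$, the allocation rule $x_t$ with the payments $\hat p_{i,t}$ is a static mechanism that satisfies our chosen notion of IC and is IR (at the interim stage, in the Bayesian case). It follows that
\begin{equation}\label{eq:static}
\sum_i\E[\hat p_{i,t}]\le\Rev(F_t).
\end{equation}

Call $\sigma_i\in\{1,\dots,T\}$ a \emph{stopping time for buyer $i$} if each event $\{\sigma_i=t\}$ is determined by $v_{i,\le t}$.

\begin{lemma}\label{lem:stop}
For every IC and IR mechanism and every stopping time $\sigma_i$ for buyer $i$,
\[
\E\Big[\sum_t p_{i,t}\Big]\ \le\ \sum_t\E\big[\hat p_{i,t}\one\{\sigma_i=t\}+w_{i,t}\one\{\sigma_i\ne t\}\big].
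\]
\end{lemma}
\begin{proof}
The event $\{\sigma_i=t\}$ is determined by $J$ and $v_{i,t}$, and $U(v)\ge v(X(v))-\hat p_{i,t}(v)$. Therefore
\[
\E\big[V_i\one\{\sigma_i=t\}\big]\ge\E\big[(w_{i,t}-\hat p_{i,t})\one\{\sigma_i=t\}\big].
\]
Sum over $t$ and substitute in $\sum_t p_{i,t}=\sum_t w_{i,t}-V_i$.
\end{proof}

Now let $g_{i,t}\ge0$ be any function of $v_{i,t}$, and let $\bar w_{i,t}=\E[w_{i,t}\mid v_{i,\le t}]$ in an optimal mechanism. In Lemma~\ref{lem:stop} we may replace $w_{i,t}$ by $\bar w_{i,t}$, which is at most $g_{i,t}+(\bar w_{i,t}-g_{i,t})^+$. Summing over the buyers and using~\eqref{eq:static} and $\hat p_{i,t}\ge0$, we obtain
\begin{equation}\label{eq:split}
\OPT\ \le\ \sum_t\Rev(F_t)+\sum_i\E\Big[\sum_{t\ne\sigma_i}g_{i,t}\Big]+\sum_t\Exc_t,
\qquad
\Exc_t=\sum_i\E\big[(\bar w_{i,t}-g_{i,t})^+\big].
\end{equation}
The next three subsections choose $g_{i,t}$, bound the second term, and bound the third.

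\subsection{Prices that Serve Everyone}

We want gains that a single mechanism can deliver to all types of all buyers, at prices that are not too large in total.

\begin{definition}\label{def:pricing}
A \emph{$\kappa$-pricing} for $F$ consists of a cost function $c:2^M\to\mathbb R_{\ge0}$ with $c(\emptyset)=0$, and an ex-post IC and IR static mechanism $\cP$ with nonnegative payments. Let $g(v)=\max_S\,[v(S)-c(S)]\ge0$ be the \emph{gain} of $v$, and let $u_i(v_i,v_{-i})$ be the utility of buyer $i$ in $\cP$. We require:
\begin{enumerate}
\item[(P1)] $\sum_i c(S_i)\le8\kappa\,\Rev(F)$ for every allocation $(S_1,\dots,S_n)$;
\item[(P2)] $\E_{v_{-i}}\big[\min\{u_i(v_i,v_{-i}),\,g(v_i)\}\big]\ge g(v_i)/4$ for every $i$ and $v_i$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:pricing}
Every $F$ has an $N$-pricing, a $\sqrt m$-pricing and a $d$-pricing. In particular it has a $K$-pricing. The $N$-pricing gives all nonempty bundles the same cost $\tau\le2\Rev(F)$.
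\end{lemma}
\begin{proof}
We use the sales of Lemma~\ref{lem:sale}. The set $A$ of items that remain when buyer $i$ arrives is independent of $v_i$, and each item is missing from $A$ with probability at most $\eta$. Since $\min\{\cdot,g\}$ is concave, it is enough to verify (P2) for the utility realized after the coin tosses of $\cP$. Fix $v=v_i$ and a bundle $S^*$ that attains $g=g(v)$.

\emph{The $N$-pricing.} Let $\cP$ be the sale with $\cS=\{\emptyset,M\}$ and $\eta=1/2$, and let $\tau=r(M)\le2\Rev(F)$. Put $c(S)=\tau$ for $S\ne\emptyset$. At most $N$ bundles of an allocation are nonempty, which gives (P1). With probability at least $1/2$ the set $M$ is available, and then the buyer obtains $(v(M)-\tau)^+=g$.

\emph{The $\sqrt m$-pricing.} Let $\ell=\lfloor\sqrt m\rfloor$, and let $r$ be the prices for the sale of all bundles of size at most $\ell$ with $\eta=1/(2\ell)$. Put $c(S)=r(S)$ if $|S|\le\ell$, and $c(S)=\tau$ otherwise. An allocation has at most $\sqrt m$ bundles of size above $\ell$, so its cost is at most $r(M)+\sqrt m\,\tau\le4\sqrt m\,\Rev(F)$. Let $\cP$ run this sale or the previous one, each with probability $1/2$. If $|S^*|\le\ell$, then $S^*$ is available in this sale with probability at least $1/2$. Otherwise $v(M)-\tau\ge g$, and $M$ is available in the previous sale with probability at least $1/2$. In both cases the buyer obtains at least $g$ with probability at least $1/4$.

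\emph{The $d$-pricing.} Let $\cP$ be the sale of all bundles with $\eta=1/(4d)$, and put $c(S)=2r(S)$. Then (P1) holds because $2r(M)\le8d\,\Rev(F)$. Take weights $\omega$ that attain $v(S^*)$ in the definition of MPH-$d$. The total weight of the sets $D\subseteq S^*$ with $D\not\subseteq A$ has expectation at most $d\eta\,v(S^*)=v(S^*)/4$. By Markov's inequality, $v(S^*\cap A)\ge v(S^*)/2$ with probability at least $1/2$. In that event the buyer obtains at least $v(S^*)/2-r(S^*)=g/2$.
\end{proof}

\subsection{Collecting the Gains}

For each period choose a pricing $(c_t,\cP_t)$ that depends only on $F_t$. Let $g_{i,t}$ be the gain of $v_{i,t}$, let $u_{i,t}$ be the utility of buyer $i$ in $\cP_t$ at the reported profile, and let $\bar u_{i,t}=\E[u_{i,t}]$.

\begin{definition}[The account mechanism $\cB$]\label{def:bank}
Buyer $i$ starts with balance $b_{i,0}=0$. In period $t$ his fee is $e_{i,t}=\min\{b_{i,t-1},\bar u_{i,t}\}$, and we let $\xi_{i,t}=e_{i,t}/\bar u_{i,t}$, with $0/0=0$. After receiving the reports, the seller does one of the following, each with probability $1/2$.
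\begin{enumerate}
\item She runs $\cP_t$.
\item She charges every buyer his fee and runs $\cP_t$. The bundle and the payment that $\cP_t$ assigns to buyer $i$ are carried out with probability $\xi_{i,t}$ and cancelled otherwise.
\end{enumerate}
In either case the new balance is $b_{i,t}=b_{i,t-1}-e_{i,t}+u_{i,t}$.
\end{definition}

\begin{lemma}\label{lem:bank}
The mechanism $\cB$ is non-clairvoyant, ex-post IC and IR. Its revenue $\Rev(\cB)$ is at least $\frac12\sum_{i,t}\E[e_{i,t}]$.
\end{lemma}
\begin{proof}
A truthful buyer has utility $\frac12[(1+\xi_{i,t})u_{i,t}-e_{i,t}]$ in period $t$. Given any history, its expectation is $\bar u_{i,t}/2$. So no report affects the expected utility from later periods. Within period $t$ the numbers $\xi_{i,t}$ and $e_{i,t}$ are fixed and $\cP_t$ is ex-post IC, so truth-telling is optimal. The utility accumulated through period $t$ is at least $\frac12\sum_{s\le t}(u_{i,s}-e_{i,s})=b_{i,t}/2\ge0$. The revenue bound holds because the payments in $\cP_t$ are nonnegative.
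\end{proof}

A buyer's past utility can be collected only against his future utility. This suggests stopping when the gains so far overtake the gains to come. Fix $i$ and put
\[
G_t=\sum_{s\le t}g_{i,s},\qquad R_t=\sum_{s>t}\E[g_{i,s}],\qquad \sigma_i=\min\{t\ge1: G_t\ge R_t\}.
\]
This is a stopping time for buyer $i$, and it is at most $T$ because $R_T=0$. It depends on future distributions, but it appears only in the analysis.

\begin{lemma}\label{lem:fees}
With these stopping times, $\sum_i\E\big[\sum_{t\ne\sigma_i}g_{i,t}\big]\le64\,\Rev(\cB)$.
\end{lemma}
\begin{proof}
Fix a buyer and drop his index. Let $e=\sum_s e_s$. We first claim that for every realization and every $t\in\{0,\dots,T\}$,
\begin{equation}\label{eq:flow}
e\ \ge\ \min\Big\{\sum_{s\le t}u_s,\ \sum_{s>t}\bar u_s\Big\}.
\end{equation}
This is clear if $e_s=\bar u_s$ for all $s>t$. Otherwise $e_s=b_{s-1}$ for some $s>t$. Then the fees through period $s$ add up to $u_1+\dots+u_{s-1}$, and the claim follows again.

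Condition on the buyer's own valuations in all periods. This fixes $\sigma$ and every $G_t$. Let $Z_t=\sum_{s\le t}\min\{u_s,g_s\}$, which lies in $[0,G_t]$. By (P2), $Z_t$ has conditional mean at least $G_t/4$, and $\bar u_s\ge\E[g_s]/4$. If $G_t>0$, then~\eqref{eq:flow} and concavity give
\[
e\ \ge\ \min\{Z_t,R_t/4\}\ \ge\ \frac{Z_t}{G_t}\min\{G_t,R_t/4\}.
\]
So for every $t$, the conditional mean of $e$ is at least $\min\{G_t,R_t\}/16$. This minimum equals $G_{\sigma-1}$ at $t=\sigma-1$ and equals $R_\sigma$ at $t=\sigma$. Hence $\E[G_{\sigma-1}+R_\sigma]\le32\E[e]$.

Finally, $g_s$ is independent of the event $\{\sigma<s\}$, so $\E[\sum_{t\ne\sigma}g_t]=\E[G_{\sigma-1}+R_\sigma]$. Summing over the buyers and applying Lemma~\ref{lem:bank} completes the proof.
\end{proof}

\subsection{A $(\ln K+O(1))$-approximation}

It remains to bound the excess. In this subsection $\Rev$ and $\OPT$ refer to Bayesian IC.

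\begin{lemma}\label{lem:excess}
If the gains in period $t$ come from a $K$-pricing, then $\Exc_t\le(\ln(8K)+1)\,\Rev(F_t)$.
\end{lemma}
\begin{proof}
Drop the index $t$. Call $\theta_i=v_{i,\le t}$ the \emph{type} of buyer $i$. Types are independent across buyers, and the allocation $x=x_t$ of the optimal mechanism is a function of the type profile. For a fixed buyer $i$, let $\mu(\theta)$ be the probability of type $\theta$ and let $v_\theta$ be its current valuation. Let $X(\theta)$ be the lottery that he receives under $x$ given $\theta_i=\theta$, and let $C(\theta)=c(X(\theta))$. In this notation $\bar w(\theta)=v_\theta(X(\theta))$.

For $\lambda>0$, consider the following transportation problem, in which $\theta$ and $s$ both range over the types of buyer $i$:
\begin{align*}
\Phi_i(\lambda)=\max_{y\ge0}\ &\sum_{\theta,s}y(\theta,s)\big[v_\theta(X(s))-\lambda C(s)\big]\\
\text{s.t. }\ &\sum_s y(\theta,s)\le\mu(\theta)\ \ \forall\theta,\qquad\sum_\theta y(\theta,s)\le\mu(s)\ \ \forall s.
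\end{align*}
Its dual minimizes $\sum_\theta\mu(\theta)[\alpha(\theta)+\beta(\theta)]$ over $\alpha,\beta\ge0$, subject to
\[
\alpha(\theta)+\beta(s)\ge v_\theta(X(s))-\lambda C(s)\qquad\forall\theta,s.
\]

\emph{Step 1: a static auction for each $\lambda$.} Take optimal solutions $y$ and $(\alpha,\beta)$ for every buyer. When a buyer reports $v$, the seller draws $\theta$ from $\mu$ conditioned on $v_\theta=v$. With probability $y(\theta,s)/\mu(\theta)$ the buyer is \emph{active} and has surrogate $s$. With the remaining probability he is inactive, and his surrogate is drawn in proportion to $\mu(s)-\sum_{\theta'}y(\theta',s)$. The seller runs $x$ on the surrogates. An active buyer keeps his bundle and pays $\lambda C(s)+\beta(s)$. An inactive buyer gets nothing and pays nothing.

Under truthful reporting the surrogates are independent and are distributed as the types. So whatever he reports, a buyer receives a mixture of the options ``$X(s)$ at price $\lambda C(s)+\beta(s)$'' and the null option. By dual feasibility, no option gives valuation $v_\theta$ more utility than $\alpha(\theta)$. By complementary slackness, every option assigned to $\theta$ gives exactly $\alpha(\theta)\ge0$. The auction is therefore Bayesian IC and interim IR.

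The auction collects at least $\lambda\sum_{\theta,s}y(\theta,s)C(s)$ from buyer $i$. The function $\Phi_i$ is piecewise linear, and away from its breakpoints this amount equals $-\lambda\Phi_i'(\lambda)$. Thus $-\sum_i\Phi_i'(\lambda)\le\Rev(F)/\lambda$. Integrating from $\lambda_0=1/(8K)$ to $1$ gives
\begin{equation}\label{eq:integral}
\sum_i\big[\Phi_i(\lambda_0)-\Phi_i(1)\big]\le\ln(8K)\,\Rev(F).
\end{equation}

\emph{Step 2: comparing the two ends.} Let $(\alpha,\beta)$ be an optimal dual solution at $\lambda_0$, and define
\[
\alpha'(\theta)=\min\{\alpha(\theta),g(v_\theta)\},\qquad
\beta'(s)=\big(\beta(s)-(1-\lambda_0)C(s)\big)^+.
\]
We check that this pair is dual feasible at $\lambda=1$. If $\alpha'(\theta)=\alpha(\theta)$, the constraint for $(\theta,s)$ follows from the one at $\lambda_0$. Otherwise it holds because $g(v_\theta)\ge v_\theta(X(s))-C(s)$, by the definition of the gain. Weak duality now gives $\Phi_i(\lambda_0)-\Phi_i(1)\ge\sum_\theta\mu(\theta)\Delta(\theta)$, where
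\[
\Delta(\theta)=\big(\alpha(\theta)-g(v_\theta)\big)^++\min\{\beta(\theta),(1-\lambda_0)C(\theta)\}\ \ge\ 0.
\]
We claim that $\Delta(\theta)\ge\bar w(\theta)-g(v_\theta)-\lambda_0C(\theta)$. If the minimum is $\beta(\theta)$, this follows from the dual constraint for $(\theta,\theta)$ at $\lambda_0$. If the minimum is $(1-\lambda_0)C(\theta)$, it follows from $C(\theta)\ge\bar w(\theta)-g(v_\theta)$. Since $\Delta$ and $C$ are nonnegative, we conclude that
\[
\big(\bar w(\theta)-g(v_\theta)\big)^+\le\Delta(\theta)+\lambda_0C(\theta).
\]
Take expectations and sum over the buyers. The terms $\Delta$ contribute at most $\ln(8K)\,\Rev(F)$ by~\eqref{eq:integral}. The terms $\lambda_0C$ contribute at most $\Rev(F)$ by (P1).
\end{proof}

The auctions in this proof serve only as lower bounds on $\Rev(F_t)$. The seller never runs them, so it is harmless that they depend on the clairvoyant mechanism.

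\begin{theorem}\label{thm:bayes}
Let $L=\ln(8K)+2$. The following mechanism is non-clairvoyant, Bayesian IC and IR, and its ratio is at most $L+64\le\ln K+69$.
\begin{enumerate}
\item With probability $L/(L+64)$, run an optimal static auction for $F_t$ in every period $t$.
\item With probability $64/(L+64)$, run $\cB$, using a $K$-pricing for $F_t$ in every period $t$.
\end{enumerate}
\end{theorem}
\begin{proof}
Both branches are non-clairvoyant, IC and IR, and hence so is their mixture. By~\eqref{eq:split} and Lemmas~\ref{lem:fees} and~\ref{lem:excess},
\[
\OPT\le L\sum_t\Rev(F_t)+64\,\Rev(\cB).
\]
The right-hand side is $L+64$ times the revenue of the mixture.
\end{proof}

\subsection{The Ex-post Problem}

In this subsection $\Rev$ and $\OPT$ refer to ex-post IC. The only step above that needs replacing is Lemma~\ref{lem:excess}, whose auctions are merely Bayesian IC. For the $N$-pricing there is a direct argument.

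\begin{lemma}\label{lem:expost}
If the gains in period $t$ come from the $N$-pricing of Lemma~\ref{lem:pricing}, then $\Exc_t\le(\ln N+5)\,\Rev(F_t)$.
\end{lemma}
\begin{proof}
Drop the index $t$. Rank the buyers by $v_j(M)$, call the first one $*$, and let $s$ be the second-highest of these values. Missing order statistics count as zero. Let $W_{-j}$ be the optimal welfare without buyer $j$. For every bundle we have $(v_i(S_i)-g(v_i))^+\le\min\{v_i(S_i),\tau\}$. By Jensen's inequality,
\[
\Exc_t\le\tau+\E[W_{-*}]\le2\Rev(F)+\E[W_{-*}].
\]

Let $A_j$, $P_j\ge0$ and $\nu_j\ge0$ be the bundle, the payment and the utility of buyer $j$ in the VCG auction. Since $P_*=W_{-*}-\sum_{j\ne*}v_j(A_j)$, we have
\begin{equation}\label{eq:vcg}
W_{-*}=\sum_jP_j+\sum_{j\ne*}\nu_j.
\end{equation}
Here $\E[\sum_jP_j]\le\Rev(F)$. Also $\nu_j\le s$ for $j\ne*$, and $\E[s]\le\Rev(F)$ because $s$ is the revenue of a second-price auction for $M$.

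Let $s_j$ be the second-highest value for $M$ among the buyers other than $j$. For $\lambda>0$, modify the VCG auction as follows. If $\nu_j\ge\lambda s_j$, then buyer $j$ keeps his outcome and pays an extra $\lambda s_j$. Otherwise he gets nothing and pays nothing. This is ex-post IC and IR, since $s_j$ does not depend on his report. Let $I$ be the set of buyers of rank at least three. For $j\in I$ we have $s_j=s$, and therefore
\[
\E\Big[\sum_{j\in I}s\,\one\{\nu_j\ge\lambda s\}\Big]\le\Rev(F)/\lambda.
\]
Integrating over $\lambda\in[1/N,1]$ yields $\E[\sum_{j\in I}(\nu_j-s/N)^+]\le\ln N\cdot\Rev(F)$. At most $N$ buyers have $\nu_j>0$, so $\E[\sum_{j\in I}\nu_j]\le(\ln N+1)\Rev(F)$. The buyer of rank two adds at most $\E[s]$. Now~\eqref{eq:vcg} gives $\E[W_{-*}]\le(\ln N+3)\Rev(F)$.
\end{proof}

Repeating the proof of Theorem~\ref{thm:bayes} with this lemma gives the following.

\begin{theorem}\label{thm:expost}
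In the mechanism of Theorem~\ref{thm:bayes}, take $L=\ln N+6$, optimal ex-post IC static auctions, and the $N$-pricings. The result is non-clairvoyant, ex-post IC and IR, and its ratio is at most $\ln\min\{n,m\}+70$.
\end{theorem}

\section{A Matching Lower Bound}

We return to the grid of the introduction, and replace its two directions by many. Let $K$ be large and put $k=\lceil\ln^2K\rceil$. Choose a prime $q\in[K/(2k),K/k]$, so that $k\le q$, and put $H=\lfloor q/k^2\rfloor$. The mean $h$ of $\mathrm{ER}(H)$ satisfies
\[
\ln K-O(\ln\ln K)\le h\le\ln K+1.
\]

The items are the points of the plane $\mathbb F_q^2$. There are $k$ groups of buyers, one for each of $k$ distinct slopes. A group has $q$ buyers, one for each line of its slope. A buyer is \emph{served} if he gets all points of his line, and he has value zero otherwise. We use $kq\le n$ buyers and $q^2\le m$ items, and the valuations are MPH-$q$ with $q\le d$. Any further buyers and items have no value. Lines of the same slope are disjoint, and lines of different slopes meet. So a whole group can be served at once, but buyers from two different groups cannot.

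For each group $a$ we define an instance $\mathcal I_a$ with two periods.
\begin{enumerate}
\item In period 1, every buyer $i$ has an independent value $z_i\sim\mathrm{ER}(H)$ for his line.
\item In period 2, the buyers outside group $a$ have value zero. Each buyer in group $a$ has value $z'/k$ for an independent $z'\sim\mathrm{ER}(H')$, where $H'$ is so large that $\E[z'/k]\ge H$.
\end{enumerate}
A seller who knows $a$ can run the mechanism of Example~\ref{ex:link} separately with each buyer in group $a$. This is ex-post IC and IR, and it earns $qh$. A non-clairvoyant seller must use the same first-period allocation in all $k$ instances.

\begin{theorem}\label{thm:lower}
Every non-clairvoyant, Bayesian IC and IR mechanism earns at most $q\,(1+O(1/\ln K))$ on some instance $\mathcal I_a$. Consequently, both $\rho_{\rm B}$ and $\rho_{\rm E}$ are at least $\ln K-O(\ln\ln K)$.
\end{theorem}
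\begin{proof}
Let $\chi_i$ indicate that buyer $i$ is served in period 1. The joint distribution of $(z,\chi)$ does not depend on $a$. Consider the instance $\mathcal I_a$.

For a buyer outside group $a$, apply Lemma~\ref{lem:stop} with $\sigma_i=1$. He receives no value in period 2, so his expected total payment is at most $\E[\hat p_{i,1}]$. By Lemma~\ref{lem:er}, this is at most
\[
\Pr[\chi_i=1\mid z_i=H]=\E\big[H\one\{z_i=H\}\chi_i\big].
\]
For a buyer in group $a$, apply Lemma~\ref{lem:stop} with $\sigma_i=2$. Lemma~\ref{lem:er}, applied after each history, gives $\E[\hat p_{i,2}]\le1/k$. His expected total payment is thus at most $\E[z_i\chi_i]+1/k$.

Let $Y_a=H\cdot|\{i\in a:z_i=H\}|$ and $W_a=\sum_{i\in a}z_i$. All served buyers belong to one group. Hence the revenue, averaged over the $k$ instances, is at most
\begin{equation}\label{eq:average}
\E\big[\max_aY_a\big]+\frac1k\E\big[\max_aW_a\big]+\frac qk.
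\end{equation}
The variables $Y_a$ and $W_a$ have means $q$ and $qh$, and each has variance at most $2qH\le2q^2/k^2$. For $k$ variables with a common mean, the expected maximum exceeds the mean by at most the square root of the sum of the variances. Here that square root is at most $q\sqrt{2/k}$. So~\eqref{eq:average} is at most
\[
q\Big(1+\sqrt{2/k}+\frac{h+\sqrt{2/k}+1}{k}\Big)=q\,\big(1+O(1/\ln K)\big).
\]
Some instance has revenue no larger than this average. On that instance $\OPT\ge qh$ under either notion of IC, so the ratio is at least $h/(1+O(1/\ln K))=\ln K-O(\ln\ln K)$. The bound covers ex-post IC mechanisms, since they are Bayesian IC.
\end{proof}

Combining Theorems~\ref{thm:bayes}, \ref{thm:expost} and~\ref{thm:lower} gives the value of forecasts.

\begin{corollary}
As $K\to\infty$, we have $\rho_{\rm B}=(1+o(1))\ln\min\{n,\sqrt m,d\}$. For unrestricted monotone valuations, $\rho_{\rm E}=\Theta(\log\min\{n,m\})$, and $\rho_{\rm E}=(1+o(1))\ln n$ when $m\ge n^2$.
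\end{corollary}

\begin{thebibliography}{99}
\bibitem{ADH} I. Ashlagi, C. Daskalakis, and N. Haghpanah. Sequential mechanisms with ex-post participation guarantees. EC 2016. arXiv:1603.07229.
\bibitem{BIK} M. Babaioff, N. Immorlica, and R. Kleinberg. Matroids, secretary problems, and online mechanisms. SODA 2007.
\bibitem{BBM} M.-F. Balcan, A. Blum, and Y. Mansour. Item pricing for revenue maximization. EC 2008.
\bibitem{BH} X. Bei and Z. Huang. Bayesian incentive compatibility via fractional assignments. SODA 2011. arXiv:1005.4244.
\bibitem{CHMS} S. Chawla, J. Hartline, D. Malec, and B. Sivan. Multi-parameter mechanism design and sequential posted pricing. STOC 2010.
\bibitem{CCFPW} J. Correa, A. Cristi, A. Fielbaum, T. Pollner, and S. M. Weinberg. Optimal item pricing in online combinatorial auctions. IPCO 2022.
\bibitem{DLM} Y. Deng, S. Lahaie, and V. Mirrokni. A robust non-clairvoyant dynamic mechanism for contextual auctions. NeurIPS 2019.
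\bibitem{DMZ} Y. Deng, V. Mirrokni, and S. Zuo. Non-clairvoyant dynamic mechanism design with budget constraints and beyond. EC 2021.
\bibitem{DFKL} P. D\"utting, M. Feldman, T. Kesselheim, and B. Lucier. Prophet inequalities made easy: Stochastic optimization by pricing non-stochastic inputs. FOCS 2017.
\bibitem{FFIILS} U. Feige, M. Feldman, N. Immorlica, R. Izsak, B. Lucier, and V. Syrgkanis. A unifying hierarchy of valuations with complements and substitutes. AAAI 2015.
\bibitem{FGL} M. Feldman, N. Gravin, and B. Lucier. Combinatorial auctions via posted prices. SODA 2015.
\bibitem{HKM} J. Hartline, R. Kleinberg, and A. Malekian. Bayesian incentive compatibility via matchings. SODA 2011.
\bibitem{LP} S. Liu and C.-A. Psomas. On the competition complexity of dynamic mechanism design. SODA 2018. arXiv:1709.07955.
\bibitem{MV} S. Micali and P. Valiant. Resilient mechanisms for truly combinatorial auctions. Technical report MIT-CSAIL-TR-2008-067, 2008.
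\bibitem{MLTZ16} V. Mirrokni, R. Paes Leme, P. Tang, and S. Zuo. Optimal dynamic mechanisms with ex-post IR via bank accounts. arXiv:1605.08840, 2016.
\bibitem{MLTZ20} V. Mirrokni, R. Paes Leme, P. Tang, and S. Zuo. Non-clairvoyant dynamic mechanism design. \emph{Econometrica} 88(5):1939--1963, 2020.
\bibitem{Mye} R. Myerson. Optimal auction design. \emph{Mathematics of Operations Research} 6(1):58--73, 1981.
\bibitem{PPPR} C. Papadimitriou, G. Pierrakos, C.-A. Psomas, and A. Rubinstein. On the complexity of dynamic mechanism design. SODA 2016. arXiv:1407.5373.
\end{thebibliography}

\end{document}
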